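\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ex}{\mathrm{ex}}

\title{\vspace{-1cm}Short proofs for counting $H$-free orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H os asked how many orientations of an $n$-vertex graph can avoid a fixed
oriented graph $H$. Buci\'c, Janzer and Sudakov showed that for a forest $H$
with at least two edges the answer is $2^{\Theta(n)}$ or $2^{\Theta(n\log n)}$,
and characterised the two cases. We give a short, self-contained proof of this
theorem, based on sorting vertices by degree. We also give a short proof of
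their exact result for odd cycles, using neither regularity nor stability.
\end{abstract}

\section{Introduction}

In how many ways can a graph be oriented without creating a given oriented graph
$H$? In 1974, Erd\H os \cite{Erdos} asked for the maximum of this number over all
graphs on $n$ vertices, which is denoted by $D(n,H)$. If $F$ is the underlying
graph of $H$, then an extremal $F$-free graph shows that
$D(n,H)\ge 2^{\ex(n,F)}$. Alon and Yuster \cite{AY} proved that equality holds
for tournaments when $n$ is large, and Ara\'ujo, Botler and Mota \cite{ABM}
settled the directed triangle for all $n$. Buci\'c, Janzer and Sudakov
\cite{BJS} found the answer for every directed odd cycle.

\begin{theorem}[\cite{BJS}, Theorem 1.1]\label{thm:cycles}
Fix $k\ge1$. Then $D(n,C_{2k+1})=2^{\floor{n^2/4}}$ for all sufficiently large $n$.
\end{theorem}

The main result of \cite{BJS} concerns forests, for which the order of magnitude
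of $\log D(n,H)$ depends on the orientation.

\begin{definition*}
An oriented graph is \emph{$1$-almost antidirected} if its vertices can be split
into independent sets $A$ and $B$ so that the edges directed from $B$ to $A$ form
a matching.
\end{definition*}

\begin{theorem}[\cite{BJS}, Theorem 1.5]\label{thm:forests}
For an oriented forest $H$ with at least two edges, $D(n,H)=2^{\Theta(n)}$ if $H$
is $1$-almost antidirected, and $D(n,H)=2^{\Theta(n\log n)}$ if it is not.
\end{theorem}

In this note we give simpler proofs of both theorems.

The difficult part of Theorem~\ref{thm:forests} is the upper bound $2^{O(n)}$.
The proof in \cite{BJS}, which is the only one we know of, builds a universal
tree two layers at a time. It needs an iterated deletion process for the first
two layers and a separate embedding lemma for the later ones, and the branching
of the tree grows at each step of the induction. We work with $H$ almost
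directly and remove two of its vertices at a time. This is made possible by one
new observation, Lemma~\ref{lem:sort}: the part of the orientation which
induction does not handle can be written down in $O(n)$ symbols once the vertices
are sorted by a suitable degree. For a forest on $k$ vertices we obtain the bound
$2^{O(k^3n)}$, whereas the constant in the exponent in \cite{BJS} is at least
exponential in $k$. Three ingredients are taken from \cite{BJS}: the lower bound
construction, the leaf removal argument behind Lemma~\ref{lem:reference}, and the
idea of splitting the vertices according to whether a partial embedding can be
continued from them. Everything is proved in full below.

The proof of Theorem~\ref{thm:cycles} in \cite{BJS}, like its generalisation by
Sheats \cite{Sheats}, follows \cite{ABKS,AY}. It applies the directed regularity
lemma and the stability theorem, and then analyses an almost bipartite graph. We
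do not determine the structure of the graph at all. Instead, we delete an
arbitrary triangle and pack the rest with blow-ups of the directed $4$-cycle.
Counting orientations between the members of a packing is an idea used, with
cliques, for $k=1$ in \cite{ABM}. The uncovered vertices are handled by an
argument of Kozma and Moran \cite{KM}, and the final recurrence is an instance of
Simonovits's progressive induction \cite{Sim}, as in \cite{ABKS,AY,BJS}.

\medskip
\textbf{Notation.} An edge $x\to y$ has \emph{tail} $x$. An oriented graph is
\emph{antidirected} if each of its vertices is a source or a sink. A
\emph{colouring} always means a red/blue colouring of the edges. Copies need not
be induced, but they preserve directions and, where present, colours.

\section{Counting orientations}

\subsection{Forests}

In this subsection we prove Theorem~\ref{thm:forests}, starting with the lower
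bounds. A forest with at least two edges cannot be contained both in a matching
and in a star, so $D(n,H)\ge2^{\floor{n/2}}$. Next, direct a perfect matching of
$K_{\floor{n/2},\floor{n/2}}$ from the second part to the first and all other
edges the opposite way, adding an isolated vertex if $n$ is odd. Every subgraph
of the result is $1$-almost antidirected. So if $H$ is not, then
$D(n,H)\ge\floor{n/2}!=2^{\Omega(n\log n)}$.

For the upper bounds, we first determine an $H$-free orientation up to $O(n)$
errors.

\begin{lemma}\label{lem:reference}
Let $H$ be an oriented tree on $t$ vertices and let $G$ be a graph on $n$
vertices. There is a family of at most $t^n$ orientations of $G$ such that every
$H$-free orientation of $G$ differs from one of them in at most $tn$ edges.
\end{lemma}

\begin{proof}
We use induction on $t$, the case $t=1$ being trivial. Reversing all directions
if necessary, we may assume that $H$ has a leaf $v$ which is a sink. For each
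$X\subseteq V(G)$, take the family given by induction for $H-v$ and $G[X]$.
Extend its members to $G$ by directing all edges between $X$ and
$V(G)\setminus X$ away from $X$, and the remaining edges in a fixed way. This
gives at most $\sum_X(t-1)^{|X|}=t^n$ orientations.

Given an $H$-free orientation $D$, let $X$ be its set of vertices of out-degree
at least $t$. A copy of $H-v$ in $D[X]$ would extend to a copy of $H$, so one of
the orientations constructed for $X$ differs from $D$ in at most $t|X|$ edges
inside $X$. Every other edge of $D$ on which the two differ has its tail outside
$X$, and there are at most $t(n-|X|)$ such edges.
\end{proof}

Every oriented forest on $t$ vertices extends to an oriented tree on $t$
vertices. Hence listing the errors gives $D(n,H)\le t^nn^{2tn}=2^{O(n\log n)}$,
and it only remains to prove the bound $2^{O(n)}$ for $1$-almost antidirected
forests.

We will record the errors by colouring them red. A \emph{matched tree} is a
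coloured antidirected tree whose red edges form a perfect matching.

\begin{theorem}\label{thm:coloured}
Let $T$ be a matched tree on $t$ vertices and let $R$ be an oriented graph on at
most $m$ vertices. Then $R$ has at most $2^{5t^2m}$ $T$-free colourings with at
most $m$ red edges.
\end{theorem}

A \emph{leg} at a vertex $x$ is a pair $(y,z)$ such that $x\to y$ is a blue edge
and $z\to y$ is a red edge. We say that $x$ is \emph{$t$-blocked} if some set
$Z_x$ of at most $t$ vertices contains $y$ or $z$ for every leg $(y,z)$ at $x$.
The next lemma is the heart of the proof.

\begin{lemma}\label{lem:sort}
Let $t\ge1$ and let $R$ be an oriented graph on at most $m$ vertices. Then $R$
has at most $2^{9tm}$ colourings with at most $m$ red edges in which every vertex
is $t$-blocked.
\end{lemma}

\begin{proof}
Let $d(x)$ be the red out-degree of $x$. Since $\sum_xd(x)\le m$, there are at
most $\binom{2m}{m}\le4^m$ possibilities for the function $d$. Fix one, together
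with an ordering of the vertices in which $d$ is non-increasing. For each vertex
$y$, list the edges entering $y$ in the order of their tails, stopping after the
last red one. If none is red, the list is empty.

Suppose that a blue edge $x\to y$ is listed. Then a red edge comes after it, so
there is a leg $(y,z)$ at $x$ with $d(z)\le d(x)$. Thus either $y\in Z_x$, or $y$
is a red out-neighbour of a vertex of $Z_x$ whose red out-degree is at most
$d(x)$. For a given $x$ this leaves at most $t+td(x)$ possibilities for $y$.
Summing over $x$, we see that at most $2tm$ blue edges are listed.

Now write down the colours in all the lists, ending each list with a comma. This
word has at most $2tm+m+m$ symbols, and we pad it with commas to exactly this
length. It determines the colouring, because unlisted edges are blue. So there
are at most $4^m3^{2(t+1)m}\le2^{9tm}$ colourings.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coloured}]
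We use induction on $t$. If $t=2$, only the all-blue colouring is $T$-free. Let
$t\ge4$, and let $z,y,x$ be the first three vertices of a longest path in the
underlying tree. All neighbours of $y$ other than $x$ are leaves, and the edge at
a leaf is red. Hence $y$ lies in just two edges, the red edge $yz$ and the blue
edge $xy$, and $T'=T-\{y,z\}$ is a matched tree. Reversing all edges of $T$ and
$R$ if necessary, we may assume that $x$ is a source, so that $(y,z)$ is a leg
at $x$.

Consider a $T$-free colouring of $R$ with at most $m$ red edges, and let $X$ be
its set of $t$-blocked vertices. Split $R$ into two spanning subgraphs: $R_1$
consists of the edges with tail in $X$, and $R_2$ of the other edges. Every
vertex is $t$-blocked in $R_1$, since vertices outside $X$ have no legs there.
Moreover, $R_2$ is $T'$-free. Indeed, in a copy of $T'$ in $R_2$ the image of $x$
is the tail of an edge, so it is not in $X$. It therefore has a leg in $R$ which
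avoids the copy, and this leg completes a copy of $T$.

There are at most $2^m$ choices for $X$, and $X$ determines $R_1$ and $R_2$.
Applying Lemma~\ref{lem:sort} to $R_1$ and induction to $R_2$, we find that the
number of colourings is at most
\[
2^m\cdot2^{9tm}\cdot2^{5(t-2)^2m}\le2^{5t^2m}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forests}]
Let $H$ be a $1$-almost antidirected forest on $k$ vertices, with parts $A$ and
$B$. By attaching new leaves, we make the matching from $B$ to $A$ perfect. Every
component then meets both parts, so by adding edges from $A$ to $B$ we obtain a
tree $H'\supseteq H$ on $t\le2k$ vertices. Reverse the matching edges of $H'$ and
colour them red, and colour the other edges blue. The result is a matched
tree $T$.

Let $G$ be an $n$-vertex graph and apply Lemma~\ref{lem:reference} to $H'$ and
$G$. Every $H$-free orientation $D$ of $G$ differs from some member $R$ of the
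resulting family in at most $tn$ edges. Colour these edges of $R$ red and the
others blue. Reversing the red edges recovers $D$, and would turn a copy of $T$
into a copy of $H'$. So the colouring is $T$-free, and
Theorem~\ref{thm:coloured} with $m=tn$ gives
\[
D(n,H)\le t^n\cdot2^{5t^3n}=2^{O(k^3n)}.\qedhere
\]
\end{proof}

\subsection{Odd cycles}

In this subsection we prove Theorem~\ref{thm:cycles}. Fix $k\ge1$ and put
$q=k+1$. Let $Q$ be the oriented graph with four parts $V_i$, $i\in\mathbb Z_4$,
each of size $q$, and all edges from $V_i$ to $V_{i+1}$. It is an orientation of
$K_{2q,2q}$, whose \emph{sides} are $V_0\cup V_2$ and $V_1\cup V_3$. By going
around the parts, we can join any vertex of $V_i$ to any vertex of $V_{i+2k-1}$
by a directed path of length $2k-1$.

We use three classical results. By Mantel's theorem, a triangle-free graph on $n$
vertices has at most $\floor{n^2/4}$ edges. By the K\H ov\'ari--S\'os--Tur\'an
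theorem \cite{KST}, $\ex(n,K_{s,s})=O_s(n^{2-1/s})$. By the Sauer--Shelah lemma
\cite{Sauer,Shelah}, a subset of $\{0,1\}^N$ with more than
$\sum_{i\le d}\binom Ni$ elements exhibits all $2^{d+1}$ patterns on some $d+1$
coordinates. The first lemma is the argument of Kozma and Moran \cite{KM}.

\begin{lemma}\label{lem:Qfree}
A graph on at most $n$ vertices has at most $2^{o(n^2)}$ $Q$-free orientations.
\end{lemma}

\begin{proof}
Let $d=\ex(n,K_{2q,2q})$. Any $d+1$ edges contain a $K_{2q,2q}$, so some
orientation of them contains $Q$. By the Sauer--Shelah lemma, the number of
$Q$-free orientations is at most $\sum_{i\le d}\binom{n^2}{i}=2^{o(n^2)}$.
\end{proof}

\begin{lemma}\label{lem:extend}
Suppose that some edges of a graph have been oriented to form a copy of $Q$.
\begin{enumerate}
\item[(i)] If $w$ is a vertex outside $Q$, then the edges between $w$ and $Q$ can
be oriented in at most $4^q$ ways without creating a $C_{2k+1}$. Equality is only
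possible if the neighbourhood of $w$ in $Q$ is a side.
\item[(ii)] If $S$ is a triangle disjoint from $Q$, with its edges oriented in
any fixed way, then the edges between $S$ and $Q$ can be oriented in at most
$4^{3q}-1$ ways without creating a $C_{2k+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This is clear unless $w$ has neighbours in both sides, so suppose that it
does. For $j\in\mathbb Z_4$, let $N_j$ be its neighbourhood in $V_{j(2k-1)}$. As
$2k-1$ is odd, these sets partition its neighbourhood in $Q$. If $w$ has an
out-neighbour in $N_j$, then all vertices of $N_{j+1}$ must be out-neighbours,
since an in-neighbour would close a $C_{2k+1}$. So if all four sets are
non-empty, there are at most two orientations. Otherwise the non-empty sets are
$N_j$, $N_{j+1}$ and possibly $N_{j+2}$, for some $j$. The orientation is then
determined by the out-neighbours of $w$ in the first of these sets which contains
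any. This gives at most $1+3(2^q-1)<4^q$ orientations.

(ii) By (i), we may assume that the neighbourhood in $Q$ of each vertex of $S$ is
a side. There are then $4^{3q}$ orientations in all, and it suffices to exclude
one. Some edge $u\to v$ of $S$ has both ends joined to the same side. Take a
directed path of length $2k-2$ in $Q$ from $a$ to $b$, where $a$ and $b$ lie in
that side ($a=b$ if $k=1$). Choosing $v\to a$ and $b\to u$ creates a $C_{2k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
Let $f(n)=D(n,C_{2k+1})/2^{\floor{n^2/4}}$. The balanced complete bipartite graph
shows that $f(n)\ge1$. We will prove that for all large $n$,
\begin{equation}\label{eq:rec}
f(n)\le\max\{1,\,f(n-3)/2\}.
\end{equation}
Iterating this in each residue class modulo $3$ shows that eventually $f(n)=1$.

Let $G$ be an $n$-vertex graph attaining $D(n,C_{2k+1})$. If $G$ is
triangle-free, then $f(n)\le1$ by Mantel's theorem, so suppose that $G$ has a
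triangle $S$. For each orientation of $G-S$, fix a maximal collection
$Q_1,\dots,Q_p$ of vertex-disjoint copies of $Q$ in it, and let $U$ be the set of
vertices of $G-S$ left uncovered. Define $\delta\in(0,3/2)$ by
$4^{3q}-1=2^{4q(3/2-\delta)}$. We count the $C_{2k+1}$-free orientations of $G$
according to the size of $U$.

\textbf{Case 1.} $|U|\le\delta n/6$.

Orient first $G-S$, then $S$, and then the edges between them. Since
$p\le n/(4q)$, Lemma~\ref{lem:extend}(ii) bounds the number of orientations by
\[
D(n-3,C_{2k+1})\cdot8\cdot2^{3\delta n/6}\cdot2^{(3/2-\delta)n}
=f(n-3)\cdot2^{n^2/4-\delta n/2+O(1)}.
\]

\textbf{Case 2.} $|U|>\delta n/6$.

There are at most $(n+1)^n$ choices for the copies $Q_1,\dots,Q_p$, since it is
enough to say in which part of which copy, if any, each vertex lies. Only $O(n)$
edges meet $S$ or have both ends in the same copy. By maximality the orientation
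of $G[U]$ is $Q$-free, so it has $2^{o(n^2)}$ possibilities by
Lemma~\ref{lem:Qfree}. Every other edge joins some $Q_i$ to a vertex $w$ lying in
$U$ or in a later copy. For each such $i$ and $w$, Lemma~\ref{lem:extend}(i)
allows at most $4^q=(\sqrt2)^{4q}$ choices, that is, a factor of $\sqrt2$ for
each pair $\{a,w\}$ with $a\in V(Q_i)$. There are at most
$\binom n2-\binom{|U|}2\le(n^2-|U|^2)/2$ such pairs in total. Hence the number of
orientations is at most
\[
2^{n^2/4-\delta^2n^2/144+o(n^2)}.
\]

Adding the two cases gives $f(n)\le o(1)\cdot f(n-3)+o(1)$. Since $f(n-3)\ge1$,
this proves \eqref{eq:rec}.
\end{proof}

\section{Concluding remarks and open problems}

It is left open in \cite{BJS} whether $D(n,H)\le2^{C\ex(n,F)}$ holds, with an
absolute constant $C$, for all $1$-almost antidirected trees $H$ and all large
$n$. For trees on $k\ge3$ vertices, this asks for a bound of $2^{O(kn)}$. Keeping
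track of the exact number $r$ of red edges in our proof gives
\[
D(n,H)\le2^{O(kn\log k)}.
\]
Indeed, let $R$ have $n$ vertices. In Lemma~\ref{lem:sort} there are at most
$2^{n+r}$ choices for $d$, and the unpadded word has at most $t(n+r)$ blue
symbols and exactly $n+r$ others. So the number of colourings is at most
$4^{n+r}\binom{(t+1)(n+r)}{n+r}\le K^{n+r}$, where $K=4e(t+1)$. For a matched
tree with $\ell\le t/2$ red edges, the induction in Theorem~\ref{thm:coloured}
then gives the bound $(4K)^{\ell n+r}$, because
\[
2^n\sum_{j=0}^{r}K^{n+j}(4K)^{(\ell-1)n+r-j}\le(4K)^{\ell n+r}.
\]
Summing over $r\le tn$ and over the at most $t^n$ choices of $R$, with $t\le2k$,
proves the claim.

We do not know whether the factor $\log k$ can be removed. It can for the
directed path with $k$ edges, where a separate argument in \cite{BJS} gives the
bound $2^{3kn}$. We have not reproved that bound here, nor the extension of
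Theorem~\ref{thm:cycles} to orientations of edge-colour critical graphs which is
noted in \cite{BJS} and proved in \cite{Sheats}.

\end{document}
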